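\documentclass[leqno,11pt]{amsart}
\usepackage[paperwidth=8.5in,paperheight=11in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=false,pdfborder={0 0 0}}
\usepackage{enumitem}
\setlist{leftmargin=2pc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Disc}{\operatorname{Disc}}

\title[Counting Vanishing Sextic Twists]%
{Counting Cyclic Sextic Fields over which an Elliptic Curve Gains Rank}
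\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 11G40, 14G05, 14J28}

\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve, and let $N_E(X)$ count the cyclic sextic
fields of conductor at most $X$ over which $E$ has rank not accounted for by
the proper subfields. We prove that $N_E(X)$ grows at least like a fixed
positive power of $X$ for every $E$, and that $N_E(X)\gg X^{1/7}$ whenever
$j(E)\neq 0,1728$. If $c_4(E)$ is a nonzero norm from $\Q(\sqrt{-3})$, we
reach the conjectured exponent, $N_E(X)\gg X^{1/2}$, and we show that every
cyclic cubic field lies in infinitely many of these sextic fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve, let $\chi$ be a primitive Dirichlet character
of order~$6$, and let $K$ be the cyclic sextic field cut out by $\chi$, with
quadratic and cubic subfields $K_2$ and $K_3$. Decomposing $\CC\otimes E(K)$
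under $\Gal(K/\Q)$ gives
\begin{equation}\label{eq:new-rank}
\rank E(K)-\rank\bigl(E(K_2)+E(K_3)\bigr)
=2\dim_{\CC}\bigl(\CC\otimes E(K)\bigr)^{\chi}.
\end{equation}
We say that $E$ has \emph{new rank} over $K$ if this number is positive. By a
theorem of Kato \cite[Cor.~14.3]{Kato}, new rank forces $L(E,1,\chi)=0$. Write
$N_E(X)$ for the number of cyclic sextic fields of conductor at most $X$ over
which $E$ has new rank. The number of vanishing sextic twists is predicted to
be $X^{1/2}$ up to a power of $\log X$; see \cite[Conj.~1.1]{BRY}, and
\cite{DFK}, \cite{MR} for the underlying heuristics. Under the Birch and
Swinnerton-Dyer conjecture the same is then expected of $N_E(X)$.

Kisilevsky and Kuwata \cite[Th.~4.2]{KK} proved that if the quadratic twist
$E^{\delta}$ has positive rank, then $E$ has new rank over infinitely many
cyclic sextic fields containing $\Q(\sqrt\delta)$. Hence $N_E(X)\to\infty$ for
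every $E$. (For base fields containing the sixth roots of unity, see Kashyap
\cite{Kashyap}.) Their proof uses Faltings's theorem, through \cite{FKK}, and
gives no rate of growth. They obtained a rate, namely $N_E(X)\gg X^{1/2}$, for
the curves $y^2=x^3+a(x-b)^2$, which have a rational $3$-isogeny, and for the
curve 160b1 \cite[\S5]{KK}. We know of no earlier power lower bound that holds
for a general curve.

In this article we prove such a bound for every elliptic curve over $\Q$. There
is an absolute constant $c>0$ such that
\[
N_E(X)\gg
\begin{cases}
X^{c} & \text{for every } E,\\
X^{1/7} & \text{if } j(E)\neq 0,\,1728,\\
X^{1/2} & \text{if } c_4(E) \text{ is a nonzero norm from } \Q(\sqrt{-3})
\end{cases}
\]
(Theorems~\ref{thm:main} and~\ref{thm:norm}). The last condition asks for no
rational isogeny or torsion point. It holds, for instance, for the curves 11a3
and 37a1. Under the same condition the cubic subfield can be prescribed
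arbitrarily: every cyclic cubic field lies in $\gg X^{1/4}$ of the fields
counted by $N_E(X)$ (Theorem~\ref{thm:fixed-cubic}). We do not reach the
conjectured exponent $1/2$ for all $E$, and for a prescribed \emph{quadratic}
subfield we do not remove the rank hypothesis of \cite[Th.~4.2]{KK}.

The proofs take place on the $K3$ surface $S_6(E)$ of \cite{KK}. The new
ingredients are explicit rational curves on this surface, parametrized over
$\Q$. Passing from a parametrized family to a count by means of square-free
values of binary forms is the method of Gouv\^ea and Mazur \cite{GM} and
Stewart and Top \cite{ST}, and it is also used in \cite{FKK} and \cite{KK}.

\section{Sextic twists and rational curves on a $K3$ surface}

Throughout, $E$ is given by
\[
E: y^2=f(x)=x^3+Ax+B,\qquad A,B\in\Z,\qquad D=4A^3+27B^2\neq0.
\]
Implied constants may depend on $E$ and on any other fixed data, and lower
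bounds are asserted for large values of the variable.

The surface $S_6(E)$ is the quotient of $E\times E$ by the automorphism
$(P,Q)\mapsto(Q,Q-P)$. As explained in \cite[\S\S2--3]{KK}, it is birational to
the space of pairs of lines $y^2=\delta\,\ell(x)^2$ equipped with a square root
of the discriminant of $f-\delta\ell^2$. We need only this concrete
description. Let $k$ be $\Q$ or $\Q(z)$. Call $(\delta,\ell)$ an
\emph{admissible pair} over $k$ if $\delta\in k^{\times}$, if $\ell\in k[x]$ is
nonzero of degree at most~$1$, and if
\[
g(x)=f(x)-\delta\,\ell(x)^2
\]
is irreducible over $k$ with discriminant a square in $k$. The next lemma is
essentially contained in \cite[\S2]{KK}.

\begin{lemma}\label{lem:new-rank}
Let $(\delta,\ell)$ be admissible over $\Q$ with $\delta$ not a square, and let
$\theta$ be a root of $g$. Then $K=\Q(\theta,\sqrt\delta)$ is a cyclic sextic
field. The curve $E$ has new rank over all but finitely many of the fields $K$
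obtained in this way.
\end{lemma}

\begin{proof}
The field $\Q(\theta)$ is cyclic cubic, so $K$ is cyclic sextic. Put
$P=\bigl(\theta,\sqrt\delta\,\ell(\theta)\bigr)\in E(K)$. Since
$\ell(\theta)\neq0$, we have $K=\Q(P)$. Let $\sigma,\tau\in\Gal(K/\Q)$ have
orders $3$ and $2$. The line $y=\sqrt\delta\,\ell(x)$ meets $E$ in $P$,
$\sigma P$ and $\sigma^2P$. Thus
\[
P+\sigma P+\sigma^2P=O,\qquad \tau P=-P.
\]
So $1\otimes P\in\CC\otimes E(K)$ has nonzero components only at the two
characters of order~$6$. By \eqref{eq:new-rank}, $E$ has new rank over $K$ if
$P$ has infinite order. Torsion points have bounded height, so by Northcott's
theorem only finitely many of them have degree~$6$.
\end{proof}

To control conductors we use the following remark on ramification.

\begin{lemma}\label{lem:ramified}
Let $x^3+a_1x^2+a_2x+a_3\in\Q[x]$ define a cyclic cubic field $K_3$, and suppose
that its coefficients are $p$-integral. If $p$ ramifies in $K_3$, then
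$a_1^2-3a_2\equiv0\pmod p$.
\end{lemma}

\begin{proof}
The inertia group at $p$ is all of $\Gal(K_3/\Q)$. Hence the three roots are
congruent, modulo the prime above $p$, to one of them, say $\theta$. Then
$a_1\equiv-3\theta$ and $a_2\equiv3\theta^2$.
\end{proof}

We shall tell our sextic fields apart by their quadratic subfields. Call a
binary form $F\in\Z[m,n]$ \emph{good} if it has even degree $d\ge4$ and nonzero
discriminant, and its irreducible factors over $\Q$ have degree at most~$6$.
The following is a special case of \cite[Th.~1]{ST}, with $k=2$ and $M=1$ in
the notation used there.

\begin{theorem}[Stewart--Top]\label{thm:ST}
Let $F$ be a good form of degree $d$, and let $w$ be the largest integer whose
square divides all values of $F$ on $\Z^2$. Then there are $\gg Y^{2/d}$
square-free integers $t$ with $|t|\le Y$ such that $F(m,n)=tw^2$ has a solution
in integers.
\end{theorem}

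Our conductors will involve other forms besides $F$, so we also need a bound
for $m$ and $n$. Points of $\PP^1(\Q)$ are written $(m:n)$ with $m,n$ coprime
integers, and the height of such a point is $\max(|m|,|n|)$. Recall that a thin
subset of $\PP^1(\Q)$ contains $O(H)$ points of height at most $H$
\cite[\S9.7]{Serre}.

\begin{lemma}\label{lem:count}
Let $F$ be a good form and let $\Omega\subset\PP^1(\Q)$ be thin. As $(m:n)$
runs over the points of height at most $H$ outside $\Omega$, the nonzero values
$F(m,n)$ represent $\gg H^2$ classes of $\Q^{\times}/\Q^{\times2}$.
\end{lemma}

\begin{proof}
For each $t$ in Theorem~\ref{thm:ST}, choose a solution and divide it by its
greatest common divisor. Since $d$ is even, this does not change the class of
$F(m,n)$. We obtain at least $c_1Y^{2/d}$ points of $\PP^1(\Q)$, for some
$c_1>0$, which give distinct classes and satisfy
\begin{equation}\label{eq:thue}
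0<|F(m,n)|\le w^2Y.
\end{equation}

Let $(m:n)$ be a solution of \eqref{eq:thue} of height $M$. The linear factors
of $F$ over $\CC$ are pairwise independent, so all but at most one of them are
$\gg M$ in absolute value at $(m,n)$. Hence $(m:n)$ lies at chordal distance
$\ll Y/M^d$ from a root of $F$ in $\PP^1(\CC)$. This distance is nonzero, so it
is $\gg M^{-3}$ by Roth's theorem \cite{Roth}. As $d\ge4$, it follows that
$M\ll Y$.

Distinct rational points of height at most $2N$ are at distance $\gg N^{-2}$
from each other on the circle $\PP^1(\R)$. So \eqref{eq:thue} has
$\ll 1+Y/N^{d-2}$ solutions with $N<M\le 2N$. Summing over dyadic ranges, we
see that for $C\ge1$ the number of solutions with $M>CY^{1/d}$ is
\[
\ll C^{2-d}\,Y^{2/d}+\log Y,
\]
with an implied constant independent of $C$. Fix $C$ so large that this number
is at most $\frac12c_1Y^{2/d}$ for large $Y$, and take $Y=(H/C)^d$. Then
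$\gg H^2$ of our points have height at most $H$, and only $O(H)$ of those lie
in $\Omega$.
\end{proof}

Now let $(\delta,\ell)$ be admissible over $\Q(z)$. Such a pair describes a
parametrized curve on $S_6(E)$. By Hilbert's irreducibility theorem
\cite[Ch.~9]{Serre}, its specialization at $z=m/n$ is defined and admissible
for all $(m:n)$ outside a thin set. For such points write $K_{m,n}$ for the
field $\Q(\theta,\sqrt\delta)$ attached to the specialized pair.

\begin{proposition}\label{prop:criterion}
Let $(\delta,\ell)$ be admissible over $\Q(z)$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\delta\in F(z,1)\,\Q(z)^{\times2}$ for some good form $F$, and
\item there is a nonzero form $\Phi\in\Z[m,n]$ of degree $r$ such that, for
$(m:n)$ outside a thin set, every prime ramified in $K_{m,n}$ divides
$\Phi(m,n)$.
\end{enumerate}
Then $N_E(X)\gg X^{2/r}$.
\end{proposition}

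\begin{proof}
Choose a thin set $\Omega$ outside which the specialization is admissible,
(ii) holds, $\Phi(m,n)\neq0$, and $\delta(m/n)\in F(m,n)\,\Q^{\times2}$. By
Lemma~\ref{lem:count}, the points of height at most $H$ outside $\Omega$ give
$\gg H^2$ sextic fields $K_{m,n}$ with distinct quadratic subfields. By
Lemma~\ref{lem:new-rank}, $E$ has new rank over all but $O(1)$ of them. In the
conductor of a sextic character, the exponent of $2$ is at most~$3$, that of
$3$ is at most~$2$, and that of any other prime is at most~$1$. So $K_{m,n}$
has conductor at most $12\,|\Phi(m,n)|\ll H^r$. Take $H$ to be a small constant
multiple of $X^{1/r}$.
\end{proof}

\section{Explicit formulas}

We construct two admissible pairs over $\Q(z)$, both with $\ell$ of the form
$x-T$. In the coordinates of \cite[\S3]{KK} one has $U=\delta T$.

For the first pair, assume that $AB\neq0$. Define polynomials in $T$ by
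\begin{gather*}
q=2AT+3B,\qquad \tilde q=2AT+B,\\
\phi=9AT^2+18BT-A^2,\qquad h=\phi-3Tq=3AT^2+9BT-A^2,\\
\psi=27AT^4+54BT^3+18A^2T^2+54ABT-A^3+27B^2.
\end{gather*}
Expanding both sides verifies the identities
\begin{align}
h\,f'(T)+9q\,f(T)&=\psi,\label{eq:id1}\\
h^2-3q^2f'(T)&=-A\psi,\label{eq:id2}\\
4Ah+3q^2+4A^2f'(T)&=9q\tilde q=4A\phi+D.\label{eq:id3}
\end{align}

\begin{proposition}\label{prop:disc}
Suppose that $AB\neq0$. The cubic
\[
g(x)=f(x)-\frac{\phi}{q}\,(x-T)^2
\]
is irreducible over $\Q(T)$, and $\Disc(g)=-\tilde q\,\psi^2/q^3$. In terms of
$Z=3q(x-T)-h$ we have
\begin{equation}\label{eq:Z-cubic}
27q^3g=Z^3+3A\psi\,Z+(2Ah+3q^2)\,\psi .
\end{equation}
\end{proposition}

\begin{proof}
With $\xi=x-T$, Taylor's formula gives
\begin{equation}\label{eq:xi-cubic}
g=\xi^3-\frac hq\,\xi^2+f'(T)\,\xi+f(T).
\end{equation}
Substituting $\xi=(Z+h)/(3q)$, we find
\[
27q^3g=Z^3-3\bigl(h^2-3q^2f'(T)\bigr)Z
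-2h\bigl(h^2-3q^2f'(T)\bigr)+3q^2\bigl(hf'(T)+9qf(T)\bigr).
\]
By \eqref{eq:id1} and \eqref{eq:id2} this is \eqref{eq:Z-cubic}. By
\eqref{eq:id2} and \eqref{eq:id3},
\[
4A^3\psi+(2Ah+3q^2)^2=3q^2\bigl(4Ah+3q^2+4A^2f'(T)\bigr)=27q^3\tilde q .
\]
So the right side of \eqref{eq:Z-cubic} has discriminant
$-3^6q^3\tilde q\,\psi^2$ with respect to $Z$. Dividing by $(3q)^6$ gives
$\Disc(g)$.

Finally, put $\xi=T\eta$ in \eqref{eq:xi-cubic} and divide by $T^3$. The result
is monic in $\eta$, its coefficients are regular at $T=\infty$, and there it
reduces to $\eta^3-\frac32\eta^2+3\eta+1$. The substitution $\eta=(u+1)/2$
turns this into $(u^3+9u+18)/8$. The only real root of $u^3+9u+18$ lies
strictly between $-2$ and $-1$, so there is no rational root. Hence $g$ has no
root in $\Q(T)$.
\end{proof}

\begin{remark}
The roots of $\psi$ locate the four fibers of type $\mathrm{I}_3$ in the
elliptic pencil of \cite[Prop.~3.3]{KK}. By \eqref{eq:Z-cubic}, our lines
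become inflectional tangents of $E$ at these four values of $T$. This is what
dictates the choice of $\phi/q$. It puts the factor $\psi^2$ into the
discriminant, so that only a conic remains to be parametrized.
\end{remark}

\begin{proposition}\label{prop:first-curve}
Suppose that $AB\neq0$, and put
\begin{equation}\label{eq:T-of-z}
T=-\frac{B}{2A}\cdot\frac{z^2+3}{z^2+1}.
\end{equation}
Then $(\phi/q,\;x-T)$ is admissible over $\Q(z)$, and
$\phi/q\in F(z,1)\,\Q(z)^{\times2}$, where
\begin{equation}\label{eq:sextic-form}
F(m,n)=-2AB\,(m^2+n^2)\bigl(D(m^2+n^2)^2+36B^2m^2n^2\bigr).
\end{equation}
The form $F$ is good unless $A^3+9B^2=0$.
\end{proposition}

\begin{proof}
From \eqref{eq:T-of-z} we get
\[
q=\frac{2Bz^2}{z^2+1},\qquad \tilde q=-\frac{2B}{z^2+1},\qquad
\Disc(g)=\Bigl(\frac{\psi}{qz}\Bigr)^{2}.
\]
The cubic $g$ stays irreducible over $\Q(z)$, since $[\Q(z):\Q(T)]=2$. Let $G$
denote the quartic factor in \eqref{eq:sextic-form}. By \eqref{eq:id3} we have
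$4A\phi=9q\tilde q-D=-G(z,1)/(z^2+1)^2$. Therefore
\[
\frac\phi q=-\frac{G(z,1)}{8AB\,z^2(z^2+1)}\in F(z,1)\,\Q(z)^{\times2}.
\]
The form $G=Dm^4+(2D+36B^2)m^2n^2+Dn^4$ is prime to $m^2+n^2$ because $B\neq0$.
It has distinct roots provided that
\[
(2D+36B^2)^2-4D^2=576\,B^2(A^3+9B^2)
\]
is nonzero.
\end{proof}

This pair degenerates when $AB=0$. The second pair has much larger degree, but
it exists for all $A$ and $B$. As in \cite[\S5]{FKK}, we start from a line
meeting a twist of $E$ in three rational points and move it in its parallel
pencil. We do this for the generic twist, and we show that one application of
Fermat's method for making a quartic a square already gives an irreducible
cubic.

\begin{proposition}\label{prop:second-curve}
For every $E$ there are $s,T_1\in\Q(z)$, of degree bounded by an absolute
constant, such that $s\in f(z)\,\Q(z)^{\times2}$ and $(s,\;x-T_1)$ is
admissible over $\Q(z)$.
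\end{proposition}

\begin{proof}
Let $k=\Q(z)$, and let $P=(z,1)$ on the elliptic curve $f(z)\,y^2=f(x)$
over~$k$. For $i=1,2,3$, the $x$-coordinate $x_i$ of $iP$ is a rational
function of $z$ of degree $i^2$, and $x_i/z\to1/i^2$ as $z\to\infty$. In
particular the $x_i$ are distinct. If $y=tx+u$ is the line through $P$, $2P$
and $-3P$, then
\[
f(x)-f(z)(tx+u)^2=(x-x_1)(x-x_2)(x-x_3).
\]
Put $s=f(z)\,t^2$. Then $s=x_1+x_2+x_3\neq0$, and the left side equals
$f(x)-s(x-T_0)^2$ with $T_0=-u/t$.

The polynomial $\Delta(T)=\Disc_x\bigl(f(x)-s(x-T)^2\bigr)\in k[T]$ has
degree~$4$ and leading coefficient $-27s^2$. Moreover $\Delta(T_0)=e^2$, where
$e=\prod_{i<j}(x_i-x_j)\neq0$. There is a unique $R\in k[T]$ of degree at
most~$2$ such that
\[
R(T_0)=e,\qquad R^2\equiv\Delta \pmod{(T-T_0)^3}.
\]
If $R_2$ is the coefficient of $T^2$ in $R$, then $R_2^2+27s^2\neq0$, because
$-27$ is not a square in $k$. So there is $T_1\in k$ with
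\begin{equation}\label{eq:fermat}
R^2-\Delta=(R_2^2+27s^2)(T-T_0)^3(T-T_1),
\end{equation}
and $\Delta(T_1)=R(T_1)^2$ is a square. Both $s$ and $T_1$ are obtained from
$z$, $A$ and $B$ by a fixed finite sequence of field operations, so their
degrees are absolutely bounded.

It remains to prove that $f(x)-s(x-T_1)^2$ is irreducible. Divide $x$, $x_i$,
$s$, $T$, $T_0$ and $T_1$ by $z$. By homogeneity, the rescaled quantities
satisfy the same relations with $(A,B)$ replaced by $(A/z^2,B/z^3)$. We use
bars for their values at $z=\infty$. Then $\bar f=x^3$, and
\[
(\bar x_1,\bar x_2,\bar x_3)=\bigl(1,\tfrac14,\tfrac19\bigr),\qquad
\bar s=\tfrac{49}{36},\qquad \bar T_0=\tfrac17,\qquad
\bar\Delta=\bar s^{\,2}\,T^3(4\bar s-27T).
\]
Since $\bar e\neq0$, the coefficients of $R$ are regular at $z=\infty$. Since
$\bar R_2^2+27\bar s^{\,2}>0$, so is $T_1$, and \eqref{eq:fermat} may be
reduced there. Put $v=4\bar s/T-27$. Then $\bar\Delta=\bar s^{\,2}T^4v$, and
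$T=\bar T_0$ corresponds to $v=v_0=(10/3)^2$. The identity
\[
(v^2-6v_0v-3v_0^2)^2-64v_0^3\,v=(v-v_0)^3(v-9v_0)
\]
shows that $\bar R=\pm\bar s\,T^2(v^2-6v_0v-3v_0^2)/(8v_0^{3/2})$, and that
$T=\bar T_1$ corresponds to $v=9v_0=100$. Thus $\bar s=127\,\bar T_1/4$. With
$x=\bar T_1\eta$, the reduced cubic $x^3-\bar s(x-\bar T_1)^2$ becomes a nonzero
multiple of
\[
4\eta^3-127(\eta-1)^2,
\]
which is Eisenstein at $127$. Hence $f(x)-s(x-T_1)^2$ has no root in $k$.
\end{proof}

\section{Main result: An arbitrary curve}

\begin{theorem}\label{thm:main}
Let $E$ be an elliptic curve over $\Q$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $j(E)\neq0,\,1728$, then $N_E(X)\gg X^{1/7}$.
\item In all cases $N_E(X)\gg X^{c}$, where $c>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The hypothesis means that $AB\neq0$. If $A^3+9B^2=0$, then $-A=(3B/A)^2$ is
a norm from $\Q(\sqrt{-3})$. In that case Theorem~\ref{thm:norm} below, whose
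proof does not use the present theorem, gives a stronger bound. Otherwise
the pair of Proposition~\ref{prop:first-curve} satisfies condition~(i) of
Proposition~\ref{prop:criterion}, with the sextic form $F$ of
\eqref{eq:sextic-form}.

Specialize \eqref{eq:T-of-z} at $z=m/n$, and put
\[
\Psi(m,n)=\bigl(2A(m^2+n^2)\bigr)^4\,\psi(T),\qquad
T=-\frac{B(m^2+3n^2)}{2A(m^2+n^2)} .
\]
This is a nonzero form of degree $8$ with integer coefficients. Let $p$ be a
prime that ramifies in $K_{m,n}$ and does not divide $3F(m,n)$. Then
$p\nmid 6AB(m^2+n^2)$, and $p$ is unramified in
$\Q\bigl(\sqrt{F(m,n)}\bigr)$, so it ramifies in the cubic subfield. That
subfield is defined by the right side of \eqref{eq:Z-cubic}, which is
$p$-integral because $T$ is. By Lemma~\ref{lem:ramified} we have
$9A\,\psi(T)\equiv0\pmod p$, and so $p\mid\Psi(m,n)$. Therefore condition~(ii)
of Proposition~\ref{prop:criterion} holds for $\Phi=3F\Psi$, which has
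degree~$14$. This gives $N_E(X)\gg X^{2/14}$.

(ii) Use the pair of Proposition~\ref{prop:second-curve}. Condition~(i) of
Proposition~\ref{prop:criterion} holds for the good form
$F=n(m^3+Amn^2+Bn^3)$. Write
\[
f(x)-s(x-T_1)^2=x^3+a_1x^2+a_2x+a_3 .
\]
We have $a_1^2-3a_2\neq0$, for otherwise the discriminant would be $-27$ times
a square, whereas it is a nonzero square. Put $z=m/n$, and write each of $a_1$,
$a_2$, $a_3$ and $a_1^2-3a_2$ as a quotient of two integral binary forms of the
same, absolutely bounded, degree. Let $\Phi$ be the product of $2F$, the
denominators of the $a_i$, and the numerator of $a_1^2-3a_2$. By
Lemma~\ref{lem:ramified}, $\Phi$ satisfies condition~(ii) of
Proposition~\ref{prop:criterion}, and its degree is absolutely bounded.
\end{proof}

Kato's theorem turns this into a statement about $L$-functions.

\begin{corollary}\label{cor:L}
For every elliptic curve $E/\Q$, there are $\gg X^{c}$ primitive Dirichlet
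characters $\chi$ of order $6$ and conductor at most $X$ with $L(E,1,\chi)=0$.
If $j(E)\neq0,\,1728$, there are $\gg X^{1/7}$ of them.
\end{corollary}

\begin{example}
Let $E$ be $y^2=x^3+x+1$, and take $z=1$ in \eqref{eq:T-of-z}. Then $T=-1$,
$\phi/q=-10$, and
\[
g(x)=x^3+10x^2+21x+11,\qquad \Disc(g)=37^2 .
\]
If $g(\theta)=0$, then $P=\bigl(\theta,\sqrt{-10}\,(\theta+1)\bigr)$ lies on
$E$ and generates a cyclic sextic field $K$ of conductor $40\cdot37=1480$. The
curve has good reduction at $5$. The inertia group at $5$ has order $2$ and its
generator sends $P$ to $-P$, so $2P$ lies in the kernel of reduction at a prime
above $5$. This kernel is torsion-free, because the ramification index is less
than $5-1$. As $2P\neq O$, the curve has new rank over $K$.
\end{example}

\section{Special cases}

For a large class of curves, the horizontal lines give a much better family.
They form a conic in the fiber $T=\infty$ of $S_6(E)$, and this conic has
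rational points when $-A$ is a norm from $L=\Q(\sqrt{-3})$. Since $c_4=-48A$
and $48$ is a norm, it is equivalent to ask that $c_4$ be a norm. The condition
does not depend on the Weierstrass model. In this section a bar denotes the
conjugation of $L$.

\subsection{$E$ with $c_4$ a norm from $\Q(\sqrt{-3})$}

\begin{theorem}\label{thm:norm}
Suppose that $E$, or some curve isogenous to $E$ over $\Q$, has $c_4$ equal to
a nonzero norm from $L$. Then $N_E(X)\gg X^{1/2}$. In particular,
$L(E,1,\chi)=0$ for $\gg X^{1/2}$ primitive sextic characters $\chi$ of
conductor at most $X$.
\end{theorem}

\begin{proof}
The right side of \eqref{eq:new-rank} is invariant under isogeny, so we may
assume that $E$ itself satisfies the condition. As $3$ is a norm, we can write
$A=-3\gamma\bar\gamma$ with $\gamma\in L^{\times}$. After replacing $(A,B)$ by
$(u^4A,u^6B)$ for a suitable integer $u$, we may take $\gamma\in\Z[\sqrt{-3}]$.
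For $\mu=m+n\sqrt{-3}$ put
\begin{equation}\label{eq:horizontal}
\lambda=\gamma^3\,\frac{\mu}{\bar\mu},\qquad
G(\mu)=\gamma^3\mu^2+B\mu\bar\mu+\bar\gamma^3\bar\mu^2,\qquad
\delta=B+\lambda+\bar\lambda=\frac{G(\mu)}{\mu\bar\mu}.
\end{equation}
Then $G$ is an integral quadratic form in $m$ and $n$, and $\delta$ is a
rational function of $z=m/n$ over $\Q$. For $\ell=1$ we have
\begin{equation}\label{eq:cardano}
g(x)=x^3-3\gamma\bar\gamma\,x-(\lambda+\bar\lambda),\qquad
\Disc(g)=\bigl(3\sqrt{-3}\,(\lambda-\bar\lambda)\bigr)^2 .
\end{equation}
The element $\sqrt{-3}\,(\lambda-\bar\lambda)$ is fixed by conjugation, so
$\Disc(g)$ is a square in $\Q(z)$. By Cardano's formula, the roots of $g$ are
$\alpha+\gamma\bar\gamma/\alpha$ with $\alpha^3=\lambda$. The function
$\lambda$ has a simple zero, so each such $\alpha$ has degree $3$ over $L(z)$.
If $g$ had a root in $\Q(z)$, some $\alpha$ would satisfy a quadratic equation
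over $L(z)$. Hence $(\delta,1)$ is admissible over $\Q(z)$.

Regarded as a form in $\mu$ and $\bar\mu$, $G$ has nonzero outer coefficients
and discriminant $B^2-4(\gamma\bar\gamma)^3=D/27\neq0$. Thus
\begin{equation}\label{eq:G-factors}
G(\mu)=\gamma^3(\mu-\kappa_1\bar\mu)(\mu-\kappa_2\bar\mu)
\end{equation}
with $\kappa_1,\kappa_2\in\CC^{\times}$ distinct. So $F=\mu\bar\mu\,G(\mu)$ is
a good quartic form, and $\delta\in F(z,1)\,\Q(z)^{\times2}$.

If $p\nmid\mu\bar\mu$, the specialized cubic \eqref{eq:cardano} is
$p$-integral. By Lemma~\ref{lem:ramified}, such a prime can ramify in the cubic
field only if $p\mid3A$. Hence Proposition~\ref{prop:criterion} applies with
$\Phi=6AF$ and $r=4$.
\end{proof}

\begin{example}
The curves 11a3, $y^2+y=x^3-x^2$, and 37a1, $y^2+y=x^3-x$, have $c_4=16$ and
$c_4=48$. Theorem~\ref{thm:norm} applies to both, and to all their quadratic
twists. Neither has a rational isogeny of degree $2$ or $3$.
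\end{example}

For the same curves there is a counterpart of \cite[Th.~4.2]{KK} in which the
cubic subfield is fixed. No condition on that field is needed.

\begin{theorem}\label{thm:fixed-cubic}
Let $E$ be as in Theorem~\ref{thm:norm}, and let $K_3$ be any cyclic cubic
field. Then $E$ has new rank over $\gg X^{1/4}$ cyclic sextic fields of
conductor at most $X$ that contain $K_3$.
\end{theorem}

\begin{proof}
We keep the notation of the previous proof. By Kummer theory,
$K_3L=L(\beta^{1/3})$ for some $\beta\in\Z[\sqrt{-3}]$. Since $K_3L$ is abelian
over $\Q$, we have $\beta\bar\beta\in L^{\times3}$. So $\beta/\bar\beta$ equals
$\beta^2$ up to a cube, and its cube roots also generate $K_3L$ over $L$.

Let $\nu=m+n\sqrt{-3}\neq0$, and take $\mu=\beta\nu^3$ in
\eqref{eq:horizontal}. Then $\lambda$ equals $\beta/\bar\beta$ up to a cube. As
before, the cubic \eqref{eq:cardano} is irreducible over $\Q$ with square
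discriminant. Its roots lie in $K_3L$, whose only cubic subfield is $K_3$. So
whenever $\delta\neq0$, the pair $(\delta,1)$ is admissible over $\Q$ with
cubic field $K_3$. Up to a square, $\delta$ equals
\[
F(m,n)=\beta\bar\beta\,\nu\bar\nu\,G(\beta\nu^3).
\]
By \eqref{eq:G-factors}, this integral form of degree $8$ vanishes when
$\nu/\bar\nu$ is $0$, $\infty$, or a cube root of $\kappa_i\bar\beta/\beta$.
These are eight distinct values. As $F$ is the product of a quadratic form and
a sextic form, it is good. By Lemma~\ref{lem:count}, the points of height at
most $H$ give $\gg H^2$ distinct sextic fields $K_3\bigl(\sqrt{F(m,n)}\bigr)$,
each of conductor $\ll H^8$. Now apply Lemma~\ref{lem:new-rank}.
\end{proof}

\subsection{$E$ with square discriminant or a rational $2$-torsion point}

Parametrized curves on $S_6(E)$ were found for two further families in
\cite[\S\S5.2--5.3]{KK}, and a count was deduced there for the curve 160b1.
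Both families fall under Theorem~\ref{thm:norm}.

\begin{corollary}
The conclusions of Theorems~\ref{thm:norm} and~\ref{thm:fixed-cubic} hold in
each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The discriminant of $E$ is a square, that is, $[\Q(E[2]):\Q]$
divides~$3$.
\item $E$ is given by $y^2=x(x^2+ax+b)$, and $a^2+12b$ is a nonzero norm
from~$L$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), write $-D=e^2$ with $e\neq0$. Then $-4A^3=e^2+27B^2$ is a nonzero
norm, and hence so is $-A$. In case (ii), the $2$-isogenous curve
$y^2=x(x^2-2ax+a^2-4b)$ has $c_4=16(a^2+12b)$.
\end{proof}

\end{document}
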